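\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\rd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Global attractors for general scaling Lagrangians\\
and the stability of coupled multi-field dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the late-time behavior of homogeneous cosmologies with the scaling Lagrangian $p=\sum_i X_i g_i(X_ie^{\lambda_i\phi_i})$. The functions $g_i$ may differ from field to field and are subject only to regularity conditions, which quintessence, tachyons, DBI fields and dilatonic ghost condensates all satisfy. For any number of fields and uncoupled fluids we find a monotone function that drives every solution to the set of fixed points. If the softest fluid is non-relativistic matter, all solutions converge to the same point, and we obtain a necessary and sufficient condition for assisted acceleration. A second monotone function gives the global attractor of a single field coupled to dark matter, provided the Lagrangian is regular at $X=0$. For any number of fields with non-negative couplings, we prove that the scaling solution is linearly stable if no sound speed exceeds the speed of light. This threshold is sharp. If any larger speed is allowed, there are ghost-free three-field models in which the scaling solution and all scalar-field dominant solutions are unstable.
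\end{abstract}

\maketitle

\section{Introduction}

A dynamical explanation of the observed cosmic acceleration \cite{SN} is more convincing if its outcome does not depend on initial conditions. Scaling solutions, along which a scalar field keeps a fixed share of the total energy, have been widely studied for this reason \cite{CLW}. Models that possess them can accelerate through a coupling $Q$ to dark matter \cite{Amendola} or through the cooperation of several fields \cite{LMS}.

A field with kinetic term $X$ admits scaling solutions when its Lagrangian can be written as $p=Xg(Xe^{\lambda\phi})$ \cite{PT}. Tsujikawa \cite{Tsu} obtained the scaling and scalar-field dominant fixed points for arbitrary $g$. He showed by linearization that, for one non-phantom field coupled to dust, a stable scaling solution excludes a stable scalar-field dominant one. He also reduced the fixed points of several uncoupled fields with a common $g$ to those of one field, and thereby found assisted acceleration. These results do not tell us whether a solution that starts far from a fixed point ever reaches it.

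Later work on general $g$ has dealt with fixed points, their linear stability and numerical examples \cite{OT,CDT}. Chiba, De Felice and Tsujikawa \cite{CDT} found the scaling solution for many coupled non-canonical fields, but restricted its stability analysis to two canonical fields. Coupled canonical fields were also studied in Ref.~\cite{ABN}. Rendall \cite{Rendall} proved global theorems for several classes of k-essence, but for the scaling class his analysis is local. The global results we know of for scaling models concern canonical fields. Coley and van den Hoogen \cite{CH} used the ratio of matter to curvature as a monotone function. Alho, Lim and Uggla \cite{ALU} proved the complete global picture for one field and one fluid. Shiu, Tonioni and Tran \cite{STT} proved convergence for classes of multi-exponential potentials.

Here we establish three results without specifying the functions $g_i$. In Sec.~\ref{single} the linear dichotomy of Ref.~\cite{Tsu} is extended to all initial data. In Sec.~\ref{multi}, which contains our main result, global convergence is proved for any number of different fields and uncoupled fluids. In Sec.~\ref{coupled} we show that the dichotomy holds at the linear level for any number of coupled subluminal fields, and that it can fail for superluminal ones.

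\section{Scaling Lagrangians and autonomous equations}

With the reduced Planck mass set to one, the action is
\begin{equation}
S=\int \rd^4x\sqrt{-g}\,\Big[\frac R2+\sum_{i=1}^n X_i\,g_i(Y_i)\Big]+S_m\,,\qquad
Y_i=X_ie^{\lambda_i\phi_i}\,,\quad \lambda_i>0\,.
\end{equation}
The background is a flat, expanding Friedmann universe, so $X_i=\dot\phi_i^2/2$. A prime denotes a derivative with respect to $N=\ln a$. Except in Sec.~\ref{multi}, matter is dust with constant couplings $Q_i\ge0$:
\begin{equation}
\label{rhom}
\rho_m\propto a^{-3}\exp\Big(\sum_iQ_i\phi_i\Big)\,,\qquad
q_i\equiv Q_i/\lambda_i\,,\qquad q\equiv\sum_iq_i>0\,.
\end{equation}

Put $v_i=\dot\phi_ie^{\lambda_i\phi_i/2}$, so that $Y_i=v_i^2/2$, and define
\begin{equation}
F_i(v_i)=Y_ig_i(Y_i)\,,\qquad E_i=v_iF_{i,v}-F_i\,.
\end{equation}
The pressure and density of a field are $p_i=e^{-\lambda_i\phi_i}F_i$ and $\rho_i=e^{-\lambda_i\phi_i}E_i$. We have $F_{i,v}=v_ip_{X_i}$ and $F_{i,vv}=p_{X_i}+2X_ip_{X_iX_i}$. The equation of state and the sound speed \cite{GM} are given by $w_i=F_i/E_i$ and $c_i^2=p_{X_i}/F_{i,vv}$.

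We assume throughout that each field is {\it regular}. By this we mean that $v_i$ ranges over an open interval $I_i$ on which $F_i$ is smooth and
\begin{itemize}
\item[(R1)] $E_i>0$, $F_{i,vv}>0$ and $w_i<1$;
\item[(R2)] $F_{i,v}$ vanishes at a point $v_i^0\ge0$ of $I_i$;
\item[(R3)] $E_i\to\infty$ at the upper end of $I_i$.
\end{itemize}
For $v_i>v_i^0$ the field is non-phantom, with $p_{X_i}>0$ and $c_i^2>0$. The standard models, with a constant $c>0$, are regular:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Model & $F$ & $I$ & $v^0$\\ \hline
quintessence & $v^2/2-c$ & $\mathbb R$ & $0$\\
tachyon & $-c\sqrt{1-v^2}$ & $(-1,1)$ & $0$\\
DBI & $-\sqrt{1-v^2}-c$ & $(-1,1)$ & $0$\\
dilatonic ghost condensate & $-v^2/2+cv^4/4$ & $(\sqrt{2/(3c)},\infty)$ & $1/\sqrt c$\\ \hline
\end{tabular}
\end{center}

For each component $J$, field or fluid, let $\Omega_J=\rho_J/3H^2$, $r_J=\sqrt{\Omega_J}$ and $\ep_J=\frac32(1+w_J)$. The Einstein equations give
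\begin{equation}
\sum_Jr_J^2=1\,,\qquad
\ep\equiv-\frac{H'}{H}=\sum_J\ep_Jr_J^2\equiv\frac32(1+w_{\rm eff})\,.
\end{equation}
For each field we also define
\begin{equation}
s_i=\frac{\sqrt3\,F_{i,v}}{\lambda_i\sqrt{E_i}}\,,\qquad
h_i=\frac{\sqrt3\,\lambda_iv_i}{2\sqrt{E_i}}\,.
\end{equation}
These satisfy
\begin{gather}
\label{ids}
h_is_i=\ep_i\,,\qquad h_ir_i=\frac{\lambda_i\phi_i'}{2}\,,\qquad
r_is_i=\frac{p_{X_i}\phi_i'}{\lambda_i}\,,\qquad
s_i^2=\frac{3(1+w_i)p_{X_i}}{\lambda_i^2}\,,\\
\label{diffs}
\rd s_i=\frac{3-\ep_i}{\lambda_i\sqrt{3E_i}}\,\rd F_{i,v}\,,\qquad
\rd\ln E_i=\frac{2h_i\,\rd s_i}{3-\ep_i}\,.
\end{gather}
By (R1) and (R2), $s_i$ is an increasing coordinate on $I_i$, and its range $(s_i^-,s_i^+)$ contains $0$. We regard $\ep_i$, $h_i$ and $E_i$ as functions of $s_i$, with $\ep_i(0)=0$. For a canonical field, $(r,s)$ is essentially the pair $(\Omega_\phi,w_\phi)$ used, for example, in Ref.~\cite{SS}.

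The field equation is
\begin{equation}
\label{eom}
\frac{\rd F_{i,v}}{\rd t}+3HF_{i,v}=\lambda_ie^{\lambda_i\phi_i/2}(\rho_i-q_i\rho_m)\,.
\end{equation}
It implies $\rho_i'=-2\ep_i\rho_i-Q_i\rho_m\phi_i'$. Using Eqs.~(\ref{ids}) and (\ref{diffs}), we obtain the autonomous system
\begin{align}
\label{req}
r_i'&=(\ep-\ep_i)r_i-q_ih_i\Omega_m\,,\\
\label{seq}
s_i'&=(3-\ep_i)\,(r_i-s_i-q_i\Omega_m/r_i)\,,\\
\label{meq}
r_m'&=\Big(\ep-\frac32+\sum_iq_ih_ir_i\Big)r_m\,.
\end{align}

We need three properties of a regular field.
\begin{itemize}
\item[(P1)] The integral $\int^{s_i^+}\rd s/[s(3-\ep_i)]$ diverges at its upper end. This follows from (R3) and Eq.~(\ref{diffs}), since $h_i<3/s_i$ for $s_i>0$.
\item[(P2)] $\liminf w_i\ge0$ as $s_i\to s_i^+$, since $F_i\ge F_i(v_i^0)$ and $E_i\to\infty$.
\item[(P3)] For $s_i>0$, $\rd w_i/\rd s_i$ has the sign of $c_i^2-w_i$, since $\rd w_i=(c_i^2-w_i)\,\rd\ln E_i$.
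\end{itemize}
By (P3), on $s_i>0$ the function $w_i$ can cross a value $w\in(-1,0]$ only upwards, and hence at most once. We may therefore define
\begin{equation}
\label{Gamma}
\Gamma(w)\equiv\sum_is_i^2\big|_{w_i=w}=3(1+w)\sum_i\frac{p_{X_i}}{\lambda_i^2}\bigg|_{w_i=w}\,,
\end{equation}
with $\Gamma(w)=\infty$ if some field never reaches $w$. This function increases strictly wherever it is finite, and it tends to $0$ as $w\to-1$. By (P2) it is finite and continuous for $w<0$.

\section{Fixed points}
\label{fixed}

We consider fixed points at which all $r_i$ and $s_i$ are positive. Their form is known \cite{Tsu,CDT}, and our concern is their existence and uniqueness. Set
\begin{equation}
\ep_*=\frac{3}{2(1+q)}\,,\qquad w_*=-\frac{q}{1+q}\,,\qquad \gamma=3-\ep_*=(1+2q)\ep_*\,.
\end{equation}

\subsection{Scalar-field dominant solutions}

When $\Omega_m=0$, a fixed point has $r_i=s_i$ and $\ep_i=\ep$. The eigenvalue in the $r_m$ direction is $(1+q)(\ep-\ep_*)$. A point with $w_{\rm eff}\le w_*$ must satisfy $\Gamma(w_{\rm eff})=1$. Hence for $\Gamma(w_*)<1$ every scalar-field dominant point has $\ep>\ep_*$ and is unstable.

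For $\Gamma(w_*)>1$ exactly one such point has $\ep<\ep_*$. Its remaining perturbations obey $\br\cdot\delta\br=0$ and
\begin{equation}
\delta\br'=-(1-\br\br^T)K\,\delta\bs\,,\qquad \delta\bs'=(3-\ep)(\delta\br-\delta\bs)\,,
\end{equation}
where $K={\rm diag}(s_i\,\rd\ep_i/\rd s_i)$ is positive by (P3). The positive form $(3-\ep)|\delta\br|^2+\delta\bs\cdot K\delta\bs$ has derivative $-2(3-\ep)\,\delta\bs\cdot K\delta\bs$. Since $\delta\bs\equiv0$ forces $\delta\br\equiv0$, this point is linearly stable.

\subsection{Scaling solutions}

When $\Omega_m>0$, Eq.~(\ref{seq}) gives $q_i\Omega_m=r_i(r_i-s_i)$. Then Eq.~(\ref{req}) gives $h_ir_i=\ep$, and Eq.~(\ref{meq}) gives $\ep=\ep_*$. Thus $x_i^2\equiv\phi_i'^2/6=2\ep_*^2/(3\lambda_i^2)$ is known. Since $r_i^2=x_i^2(2p_{X_i}-g_i)$ and $r_is_i=2(1+q)x_i^2p_{X_i}$, the fixed-point conditions and the Friedmann constraint become
\begin{equation}
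\label{scal}
x_i^2(g_i+2qp_{X_i})=-q_i\Omega_m\,,\qquad \sum_ix_i^2g_i=w_*\,.
\end{equation}
The function $g_i+2qp_{X_i}$ has the sign of $w_i-w_*$. Where it is not positive,
\begin{equation}
Y_i\frac{\rd}{\rd Y_i}(g_i+2qp_{X_i})=p_{X_i}-g_i+q(F_{i,vv}-p_{X_i})\ge(1+q)p_{X_i}+qF_{i,vv}>0\,.
\end{equation}
So the first of Eqs.~(\ref{scal}) determines $Y_i$ as a function of $\Omega_m$, strictly decreasing if $q_i>0$ and constant if $q_i=0$. Also $Y_ig_{i,Y}=p_{X_i}-g_i>0$, because $w_i<1$. It follows that $\sum_ix_i^2g_i$ decreases strictly with $\Omega_m$, starting from $w_*\Gamma(w_*)$ at $\Omega_m=0$.

Hence there is at most one non-phantom scaling point, and it requires $\Gamma(w_*)<1$. This condition is also sufficient if $v_i^0=0$ for each coupled field, since then $g_i$ and $g_i+2qp_{X_i}$ tend to $-\infty$ as $Y_i\to0$.

\section{Global stability for a single coupled field}
\label{single}

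Let $n=1$, and assume that $v^0=0$ and that $I$ is symmetric about $0$. We need this assumption because the coupling can push the field backwards. We drop the field index except on $\ep_1$, and we have $0<r<1$ and $\Omega_m=1-r^2$. Define
\begin{equation}
\Theta=r-s-\frac{q\Omega_m}{r}=(1+q)r-\frac qr-s\,,\qquad
T=\left(\frac{r^2E^q}{\Omega_m}\right)^{1/(2+2q)}.
\end{equation}
Equations (\ref{diffs}), (\ref{req}) and (\ref{seq}) give
\begin{equation}
s'=(3-\ep_1)\Theta\,,\qquad
\frac{r'}{r\Omega_m}=(1+q)(\ep_*-hr)+h\Theta\,,\qquad
\frac{T'}{T}=\ep_*-hr+h\Theta\,.
\end{equation}
Together with $1/r-s=\Theta+(1+q)\Omega_m/r$, these yield
\begin{equation}
\label{key1}
[T(1/r-s)]'=-\gamma\,T\Theta\,.
\end{equation}

For $s\ge1$ we have $-\Theta=(s-1)+(1-r)+q\Omega_m/r>0$. Suppose that a solution stays in this region. Then $s$ decreases within a compact interval, so $\Theta$ is integrable in $N$, and so is $\Omega_m/r$. Consequently $(\ln r)'=\Omega_m(3/2-\ep_1-qh/r)$ is integrable. The solution therefore exists for all later $N$ and converges. As $\Theta$ is integrable, the limit is the scalar-field dominant point $(r,s)=(1,1)$.

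Every other solution enters the region $s<1$ and remains there. In that region $\Theta$ vanishes at a unique $r_0(s)\in(0,1)$. Let $T_0(s)$ be the value of $T$ at $r=r_0(s)$, and set
\begin{equation}
L=T\Big(\frac1r-s\Big)+\gamma\int_0^s\frac{T_0\,\rd s}{3-\ep_1}\,.
\end{equation}
Both $T$ and $\Theta$ increase with $r$, so Eq.~(\ref{key1}) gives
\begin{equation}
\label{Lprime}
L'=-\gamma\,\Theta\,(T-T_0)\le0\,,
\end{equation}
with equality only at $r=r_0(s)$.

Next we show that the solution cannot escape. Since $\partial L/\partial r=T\Theta/[(1+q)r\Omega_m]$, we have $L\ge L_0(s)\equiv L(r_0(s),s)$, where
\begin{equation}
\frac{\rd L_0}{\rd s}=\frac{T_0\,(hr_0-\ep_*)}{3-\ep_1}\,.
\end{equation}
From $E\ge E(0)$ and $r_0\ge q/(1+q+|s|)$ we get $T_0\ge{\rm const}/(1+|s|)$. For $s<0$ we have $h<0$, so (P1) and the symmetry of $I$ give $L_0\to\infty$ as $s\to s^-$. If $s^+\le1$, then $L_0\to\infty$ also as $s\to s^+$. Indeed $hr_0\ge hs=\ep_1$ there, and $\liminf\ep_1\ge3/2>\ep_*$ by (P2).

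Thus $s$ stays in a compact subset of $(s^-,s^+)$, and $T(1/r-s)$ is bounded above. This quantity diverges as $r\to0$, and also as $r\to1$ at any $s<1$. So the solution exists for all later $N$ and has a compact, connected limit set, whose only possible point with $r=1$ is $(1,1)$.

We now use LaSalle's principle \cite{LaSalle}: a limit set is invariant, and a continuous monotone function is constant on it. By Eq.~(\ref{Lprime}), a limit point with $r<1$ and $s<1$ has $\Theta=0$ along its orbit, so it is the scaling point. A limit point with $r<1$ and $s=1$ is impossible, since its orbit would supply non-stationary limit points with $s<1$. The solution therefore converges to the scaling point or to $(1,1)$.

If $\Gamma(w_*)\ge1$ there is no scaling point. If $\Gamma(w_*)<1$, then $r_m$ grows near $(1,1)$, which cannot be the limit. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Let one regular field, with $v^0=0$ and symmetric $I$, be coupled to dust with $Q>0$. If $\Gamma(w_*)<1$, every expanding solution with $\rho_m>0$ converges to the scaling solution. Otherwise every such solution converges to the scalar-field dominant solution.}

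\section{Multi-field dark energy}
\label{multi}

In this section $n$ is arbitrary and all $Q_i$ vanish. Matter consists of one or more fluids with positive densities and distinct constant equations of state in $(-1,1)$. The label $m$ now denotes the fluid with the smallest equation of state, $w_m$. Negative spatial curvature may be included as a fluid with $w=-1/3$.

\subsection{A monotone function}

To each fluid we attach an auxiliary variable $s_J\in\mathbb R$, which obeys the same equation as for a field and does not act back on the physical variables. All components then satisfy
\begin{equation}
\label{univ}
r_J'=(\ep-\ep_J)r_J\,,\qquad s_J'=(3-\ep_J)(r_J-s_J)\,.
\end{equation}
Using $|\br|=1$ and $\ep=\sum_J\ep_Jr_J^2$, we find
\begin{equation}
(\br\cdot\bs)'=(3-\ep)(1-\br\cdot\bs)\,.
\end{equation}
This expresses the conservation of $a^3H(1-\br\cdot\bs)$, the charge of the scaling symmetry. The link between such symmetries and monotone functions is known from Bianchi cosmology \cite{HU}.

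The initial values of the auxiliary variables are free. For any physical solution we can thus choose them so that $\br\cdot\bs=1$ initially, and hence at all times. The solution then lies on the manifold ${\cal M}=\{|\br|=1,\ \br\cdot\bs=1\}$. Define
\begin{equation}
U=\sum_J\int_0^{s_J}\frac{s\,\rd s}{3-\ep_J(s)}\,.
\end{equation}
Equation (\ref{univ}) gives $U'=\bs\cdot(\br-\bs)$. On ${\cal M}$ we have $\br\cdot(\br-\bs)=0$, and therefore
\begin{equation}
\label{main}
U'=-|\br-\bs|^2\,.
\end{equation}
This identity holds for every choice of the $g_i$ and does not refer to a particular fixed point.

Each term of $U$ is non-negative. A fluid term diverges as $|s_J|\to\infty$, and by (P1) a field term diverges as $s_i\to s_i^+$. Moreover $s_i'>0$ when $s_i\le0$, so $s_i$ stays away from $s_i^-$. The solution thus remains in a compact subset of ${\cal M}$ for all later $N$. By LaSalle's principle $\br=\bs$ on its limit set. There $\bs'=0$, and by invariance $\br'=0$. So the limit set is a connected set of fixed points. At each of them $\ep>0$, and $\ep_J=\ep$ for every component that is present.

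When the $F_i$ are real analytic, the limit set is a single point. To see this we adapt the method of Haraux and Jendoubi \cite{HJ}. Put $\bu=\br-\bs$ and $\varrho=|\bu|+|\br'|$, regarded as functions on ${\cal M}$. Along the solution $\bs'=O(|\bu|)$ and $\br''=O(\varrho)$. For small $\eta>0$ the function $\tilde U=U-\eta\,\br'\cdot\bu$ therefore satisfies
\begin{equation}
\tilde U'=-|\bu|^2-\eta|\br'|^2+\eta\,(\br'\cdot\bs'-\br''\cdot\bu)\le-{\rm const}\times\varrho^2\,.
\end{equation}
We also have
\begin{equation}
\frac{\partial U}{\partial s_J}-\frac{r_J}{3-\ep}=-\frac{u_J}{3-\ep_J}-\frac{r_J'}{(3-\ep_J)(3-\ep)}\,,
\end{equation}
while $\br\cdot\rd\bs=\bu\cdot\rd\br$ on ${\cal M}$. Hence the gradient of $\tilde U$ on ${\cal M}$ is $O(\varrho)$.

The \L ojasiewicz inequality \cite{Loj} states that an analytic function $f$ obeys $|f-f(z_0)|^{1-\theta}\le{\rm const}\times|\nabla f|$ near any point $z_0$, for some $\theta\in(0,1)$. Since $\tilde U$ takes a single value $\tilde U_\infty$ on the compact limit set, one $\theta$ serves at all late times. Unless the solution is stationary, we get $-[(\tilde U-\tilde U_\infty)^\theta]'\ge{\rm const}\times\varrho$. So $\int\varrho\,\rd N<\infty$, the orbit has finite length, and it converges.

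\subsection{The final state and assisted acceleration}

Suppose that a solution converges. If $r_J\to0$, Eq.~(\ref{univ}) requires $\ep\le\ep_J$ in the limit. This is impossible for a field, because $\ep_i(0)=0<\ep$. So every field survives, and the limit satisfies
\begin{equation}
\label{final}
w_i=w_{\rm eff}\le w_m\,,\qquad
\Omega_i=\frac{3(1+w_{\rm eff})p_{X_i}}{\lambda_i^2}>0\,,\qquad
\Omega_m(w_m-w_{\rm eff})=0\,.
\end{equation}
All other fluids die out.

Now assume, instead of analyticity, that
\begin{equation}
\label{M}
c_i^2>w_i\quad\text{whenever}\quad s_i>0\ \text{ and }\ w_i\le w_m\,.
\end{equation}
This inequality is familiar from the local stability of k-essence trackers \cite{AMS}. It holds automatically when $w_m\le0$. By (P3) it extends the definition (\ref{Gamma}) of $\Gamma$, and its monotonicity, to all $w\le w_m$.

Under (\ref{M}), each fixed point with $\ep\le\ep_m$ is isolated. Indeed, at nearby fixed points the absent fields and the stiffer fluids remain absent, and for each field that is present $s_i$ is a strictly increasing function of $\ep$. The equations $\sum_is_i^2+\Omega_m=1$ and $\Omega_m(\ep-\ep_m)=0$ then have at most two solutions.

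The limit set must contain a point with $\ep\le\ep_m$, since otherwise $r_m$ would grow without bound. Being connected, it consists of that point. Equation (\ref{final}) now gives $\Gamma(w_{\rm eff})+\Omega_m=1$ and determines the limit uniquely. This completes the proof of our main result.

\medskip\noindent
{\bf Result 2.} {\it Consider any number of regular fields and at least one fluid, without couplings.
\begin{itemize}
\item[(a)] Every expanding solution approaches the set of fixed points. If the $F_i$ are analytic, it converges to one fixed point, which satisfies Eq.~(\ref{final}).
\item[(b)] If $w_m\le0$, or more generally if (\ref{M}) holds, all solutions converge to the same point. For $\Gamma(w_m)<1$ this is the scaling solution with $\sum_i\Omega_i=\Gamma(w_m)$. Otherwise it is the scalar-field dominant solution with $\Gamma(w_{\rm eff})=1$.
\end{itemize}}

Every field adds a positive term to $\Gamma$. In case (b), adding any regular field to a model whose final state is scalar-field dominant therefore strictly lowers the final $w_{\rm eff}$. For $w_m=0$ the final state accelerates, for all initial data, if and only if $\Gamma(-1/3)>1$. For a mixture of three of the models tabulated above, with $c_{(i)}$ the constant in the tachyon Lagrangian, this criterion reads
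\begin{equation}
\sum_{\rm quintessence}\frac{2}{\lambda_i^2}
+\sum_{\rm tachyon}\frac{2\sqrt3\,c_{(i)}}{\lambda_i^2}
+\sum_{\rm condensate}\frac{2}{3\lambda_i^2}>1\,.
\end{equation}
For a single condensate it reduces to the bound $\lambda<\sqrt6/3$ of Refs.~\cite{PT,Tsu}.

The attractor in case (b) also has the smallest $w_{\rm eff}$ among the fixed points of Eq.~(\ref{univ}), because a fixed point with $w_{\rm eff}<w_m$ has $\Gamma(w_{\rm eff})\ge1$. A selection rule of this kind was conjectured for multi-exponential models in Ref.~\cite{STT2}.

\section{Multiple fields coupled to dark matter}
\label{coupled}

We return to the coupled dust of Eq.~(\ref{rhom}) and study the non-phantom scaling point for arbitrary $n$. In this section $\ep=\ep_*$.

\subsection{Perturbation equations}

At the scaling point define
\begin{equation}
\sigma_i=r_is_i=\Omega_i-q_i\Omega_m>0\,,\qquad
\Sigma=\sum_i\sigma_i\,,\qquad
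Z=1-\Sigma=(1+q)\Omega_m\,,\qquad
k_i=\frac{3q_i\Omega_m}{\sigma_i}\,,
\end{equation}
and $\alpha=3-2\ep=2q\ep$. We use the inner product $\langle a,b\rangle=\sum_i\sigma_i\bar a_ib_i$, the vector $\one=(1,\dots,1)$, and the self-adjoint operators
\begin{equation}
C={\rm diag}(c_i^2)\,,\qquad Pa=a-\one\langle\one,a\rangle\,,\qquad
(Da)_i=2k_i\Big(a_i+\sum_jq_ja_j\Big)\,,\qquad V=3P+D\,.
\end{equation}
Here $P\ge Z$, and $\langle a,Da\rangle=6\Omega_m(\sum_iq_i|a_i|^2+|\sum_iq_ia_i|^2)\ge0$. Hence $V>0$, and
\begin{equation}
\label{Vb}
\langle\one,V^{-1}\one\rangle\le\frac{\Sigma}{3Z}\,,\qquad
\langle\one,V\one\rangle=3Z(\Sigma+2q)\,,\qquad
D\one=\frac{3k}{\ep}\,,\qquad \langle\one,k\rangle=\alpha Z\,.
\end{equation}

We perturb at fixed $N$ and fixed normalization in Eq.~(\ref{rhom}). That equation then determines $H^{2+2q}$ from $(r_i,s_i)$, so $\psi_i=\lambda_i\delta\phi_i/2$ and $f_i=\delta\ln F_{i,v}$ are linear coordinates on the $2n$-dimensional phase space. Put $\ell=\delta\ln H$. We have $\delta\ln v_i=c_i^2f_i$ and $\delta\rho_i/3H^2=-2\Omega_i\psi_i+2\ep\sigma_if_i/3$. Linearizing the definition of $v_i$, Eq.~(\ref{eom}) and the Friedmann equation gives
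\begin{equation}
\label{lin}
\psi'=\ep(Cf-\psi-\ell\one)\,,\qquad
f'=-\alpha f-(3+D)\psi-3\ell\one\,,\qquad
\ell=\langle\one,\ep f/3-\psi\rangle\,.
\end{equation}
For $n=1$ the eigenvalues obey $\mu^2+\gamma\mu+3\ep Zc_1^2(1+2q/\Sigma)=0$, in agreement with Ref.~\cite{Tsu}.

Consider a mode $e^{\mu N}$ with ${\rm Re}\,\mu\ge0$, and set
\begin{equation}
\xi=\frac{\mu(\mu+\gamma)}{\ep\alpha}\,,\qquad
\Delta=1+\xi=\Big(1+\frac\mu\ep\Big)\Big(1+\frac\mu\alpha\Big)\,,\qquad
{\cal N}=\alpha\Delta C^{-1}+3+D\,.
\end{equation}
Then $|\Delta|\ge1$ and $|\arg\Delta|<\pi$, so ${\cal N}$ and $\alpha\Delta C^{-1}+V$ are invertible. Introduce $\tau=-3\ell/(\mu+\ep)$ and $\zeta=\psi-\ep\tau\one/3$. The first of Eqs.~(\ref{lin}) gives $f=(\mu+\ep)C^{-1}\zeta/\ep$. With Eq.~(\ref{Vb}), the other two become
\begin{equation}
{\cal N}\zeta=(\mu\one-k)\tau\,,\qquad
\ep\alpha\xi\,\tau/3=\langle k,\zeta\rangle+(\mu+\gamma)\langle\one,\zeta\rangle\,.
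\end{equation}
Thus $\mu$ is an eigenvalue if and only if
\begin{equation}
\label{char0}
\ep\alpha\xi\,\big(1-3\langle\one,{\cal N}^{-1}\one\rangle\big)+3\langle k+\gamma\one,{\cal N}^{-1}k\rangle=0\,.
\end{equation}

The operator ${\cal N}$ is diagonal up to a term of rank one. Writing $R_i=(\alpha\Delta/c_i^2+3+2k_i)^{-1}$, we have $({\cal N}^{-1}k)_i=k_iR_i/{\cal B}$, and Eq.~(\ref{char0}) takes the form
\begin{equation}
\label{char}
\xi+(1+2q)\,\frac{{\cal A}\,{\cal G}}{{\cal B}}=0\,,
\end{equation}
where
\begin{gather}
{\cal A}=\sum_i\frac{q_i}{q}\,\frac{3(k_i+\gamma)}{\gamma}\,R_i\,,\qquad
{\cal B}=1+2\sum_iq_ik_iR_i\,,\\
\label{G}
{\cal G}=\frac{Z}{1-3\langle\one,{\cal N}^{-1}\one\rangle}
=Z\big[1+3\langle\one,(\alpha\Delta C^{-1}+V)^{-1}\one\rangle\big]
=Z\Big[1+\sum_j\frac{m_j}{\Delta+\beta_j}\Big]\,.
\end{gather}
The $\beta_j>0$ are the eigenvalues of $C^{1/2}VC^{1/2}/\alpha$, and the weights $m_j$ are non-negative. Comparing the last two expressions in Eq.~(\ref{G}) at $\Delta=0$ and as $\Delta\to\infty$ gives
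\begin{equation}
\label{mom}
\sum_j\frac{m_j}{\beta_j}\le\frac\Sigma Z\,,\qquad
\sum_jm_j=\Big(1+\frac1q\Big)\sum_i\sigma_ic_i^2\,.
\end{equation}

\subsection{Stability for subluminal fields}

Assume that
\begin{equation}
\label{sub}
\sum_i\sigma_ic_i^2\le\Sigma\,.
\end{equation}
We first exclude eigenvalues on the imaginary axis. At $\mu=0$ the quantities ${\cal A}$, ${\cal B}$ and ${\cal G}$ are positive, so Eq.~(\ref{char}) fails. Suppose then that $\mu=i\omega$ with $\omega>0$.

{\it Step 1: the frequency is small.} Eliminating $\ell$ from Eq.~(\ref{lin}) gives
\begin{equation}
\psi'=-\ep P\psi+\ep\big[C-\tfrac\ep3(1-P)\big]f\,,\qquad f'=-(\gamma-\ep P)f-V\psi\,.
\end{equation}
It follows that ${\rm Im}\langle f,\psi\rangle\propto e^{-\gamma N}$. For our mode this quantity is constant, so it vanishes. Now $V\psi=-(\mu+\alpha)f-\ep\one\langle\one,f\rangle$, which shows that $f\ne0$ and that
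\begin{equation}
\omega\langle f,V^{-1}f\rangle=-\ep\,{\rm Im}\big[\langle f,V^{-1}\one\rangle\langle\one,f\rangle\big]\,.
\end{equation}
For real vectors $a,b$ and complex $y$ one has
\begin{equation}
\big|{\rm Im}[\langle y,a\rangle\langle b,y\rangle]\big|\le\tfrac12\|y\|^2\big(\|a\|^2\|b\|^2-\langle a,b\rangle^2\big)^{1/2}\,.
\end{equation}
Take $y=V^{-1/2}f$, $a=V^{-1/2}\one$ and $b=V^{1/2}\one$. Equation (\ref{Vb}) then gives $\omega^2\le\ep\alpha\Sigma/4$. Writing $\xi=-u+i\nu$, we conclude that $\nu>0$ and
\begin{equation}
\label{unu}
0<u\le\frac14\,,\qquad \nu^2=\frac{(1+2q)^2}{2q}\,u\ge4u\,.
\end{equation}
In particular $\vartheta\equiv\arg\Delta$ lies in $(0,\pi/2)$.

{\it Step 2: a necessary inequality.} Consider the circular segment
\begin{equation}
{\cal L}=\{z:\ {\rm Im}\,z\le0,\ \nu|z|^2\le{\rm Im}(\Delta z)\}
=\{te^{-i\varphi}:\ 0\le\varphi\le\vartheta,\ 0\le t\sin\vartheta\le\sin(\vartheta-\varphi)\}\,.
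\end{equation}
It is convex and contains $\beta/(\Delta+\beta)$ for every $\beta\ge0$. In particular it contains $0$ and each $(3+2k_i)R_i$. Since $\gamma>3/2$, we have $3(k_i+\gamma)/\gamma\le3+2k_i$, and hence ${\cal A}\in{\cal L}$. Moreover $|{\cal B}|\ge1$, and the arguments of ${\cal B}$ and ${\cal G}$ lie in $[-\vartheta,0]$.

By Eq.~(\ref{char}), $z\equiv{\cal A}/{\cal B}=-\xi/[(1+2q){\cal G}]$. As $u<1-u$, we have $\arg(-\xi)<-\vartheta$, so $z$ lies in the lower half-plane. Thus $z$ is obtained from ${\cal A}$ without increasing $t$ or $\varphi$, and with $\varphi$ still positive. Because $\vartheta<\pi/2$, this implies $z\in{\cal L}$. The defining inequality of ${\cal L}$ then reads
\begin{equation}
\nu|\xi|^2\le(1+2q)\,{\rm Im}(\bar\xi\bar\Delta\,{\cal G})\,.
\end{equation}
Inserting Eq.~(\ref{G}), we obtain
\begin{equation}
\frac{u^2+\nu^2}{1+2q}\le-Z(1-2u)+Z\sum_jm_j\,\frac{\nu^2-(1-u)(1-3u)-(1-2u)\beta_j}{(1-u+\beta_j)^2+\nu^2}\,,
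\end{equation}
and therefore
\begin{equation}
\label{nec}
\frac{\nu^2}{1+2q}<-Z(1-2u)+Z\sum_j\frac{m_j\,\nu^2}{(1-u+\beta_j)^2+\nu^2}\,.
\end{equation}

{\it Step 3: the inequality cannot hold.} Let $q\le1$. Each denominator in the sum is at least $4(1-u)\beta_j\ge3\beta_j$. By Eq.~(\ref{mom}) the right-hand side of (\ref{nec}) is less than $\nu^2/3$, whereas the left-hand side is at least $\nu^2/3$.

Let $q\ge1$. Equation (\ref{unu}) gives $\nu^2/q\le9u/2$, $(1-u)^2\ge9u/4$ and $(1-u)^2+\nu^2\ge1$. Hence
\begin{equation}
\Big(1+\frac1q\Big)\frac{\nu^2}{(1-u)^2+\nu^2}=1+\frac{\nu^2/q-(1-u)^2}{(1-u)^2+\nu^2}\le1+\frac{9u}{4}\,.
\end{equation}
By Eqs.~(\ref{mom}) and (\ref{sub}), the right-hand side of (\ref{nec}) is at most
\begin{equation}
Z(2u-Z)+\tfrac94\,uZ(1-Z)\le u^2+\tfrac{9}{16}u<u\,.
\end{equation}
The left-hand side equals $u(1+2q)/(2q)>u$. So no eigenvalue lies on the imaginary axis.

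{\it Step 4: continuation.} At fixed $\sigma_i$ and $q_i$, the positive $c_i^2$ obeying (\ref{sub}) form a connected set. It is therefore enough to prove stability for small $C$. Suppose that eigenvalues with ${\rm Re}\,\mu\ge0$ persist as $C\to0$. Since $|\Delta|\ge1$, we have ${\cal A}\to0$, ${\cal B}\to1$ and ${\cal G}\to Z$. Equation (\ref{char}) gives $\xi\to0$, so $\mu\to0$ and $\arg R_i\to0$. Then ${\cal A}\ne0$ and $\arg(-\xi)\to0$. This makes the real part of $\mu=\ep\alpha\xi/(\mu+\gamma)$ negative, a contradiction. The scaling point is thus linearly stable under (\ref{sub}).

\subsection{Instability for superluminal fields}

Any values $\sigma_i>0$ with $\Sigma<1$, $q_i\ge0$ with $q>0$, and $c_i^2>0$ occur at the scaling point of some regular model. Indeed, they fix $\Omega_m=Z/(1+q)$, $\Omega_i=\sigma_i+q_i\Omega_m$ and $\ep_i=\ep\sigma_i/\Omega_i$, so that $-1<w_i<0$. Choose $F_{i,v}$ smooth and odd, with positive derivative, such that $F_{i,v}(1)=1$, $F_{i,vv}(1)=1/c_i^2$, and $F_{i,v}=2v$ for $v\ge1+\eta$. Set $F_i(1)=w_i/(1+w_i)$. For small $\eta$, $F_i$ is negative on $[0,1+\eta]$. Also $E_i\ge-F_i(0)>0$, and $E_i-F_i$ is constant beyond $1+\eta$. So (R1)--(R3) hold on $\mathbb R$. Finally choose $\lambda_i$ so that $s_i=\sigma_i/\sqrt{\Omega_i}$ at $v_i=1$, and put $Q_i=q_i\lambda_i$.

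Now take $n=3$ and any $c_3>1$. By choosing $\sigma_3$ close to $1$ and $c_2<1$ small, we can arrange that
\begin{equation}
\label{super}
\sigma_2c_2^2+\sigma_3c_3^2>1+c_2^2\,.
\end{equation}
Keep the $\sigma_i$ and $q_2>0$ fixed, set $q_3=0$ and $c_1=1/q$, and let $q_1\to\infty$. Then $\alpha,\gamma\to3$, $k_1=O(1)$, $k_2=O(1/q)$, $k_3=0$ and $R_1=O(q^{-2})$. With $a_i=1+c_i^2$ we find, locally uniformly in ${\rm Re}\,\xi>0$,
\begin{equation}
(1+2q){\cal A}\to\frac{2q_2c_2^2}{\xi+a_2}\,,\qquad {\cal B}\to1\,,\qquad
\frac{Z}{\cal G}\to1-\frac{\sigma_2c_2^2}{\xi+a_2}-\frac{\sigma_3c_3^2}{\xi+a_3}\,.
\end{equation}
After multiplication by $(\xi+a_2)(\xi+a_3)Z/{\cal G}$, Eq.~(\ref{char}) tends to the cubic
\begin{equation}
\xi^3+b_2\xi^2+(b_1+\kappa)\xi+\kappa a_3=0\,,
\end{equation}
where
\begin{equation}
\kappa=2q_2Zc_2^2\,,\qquad
b_2=a_2+a_3-\sigma_2c_2^2-\sigma_3c_3^2\,,\qquad
b_1=a_2a_3-\sigma_2c_2^2a_3-\sigma_3c_3^2a_2
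\end{equation}
are positive.

Condition (\ref{super}) says that $b_2<a_3$. For large $q_2$ we thus have $b_2(b_1+\kappa)<\kappa a_3$, and the Routh--Hurwitz criterion gives a complex pair of roots with ${\rm Re}\,\xi>0$. By Rouch\'e's theorem these roots persist for large finite $q_1$. The corresponding eigenvalues $\mu=-\gamma/2+(\gamma^2/4+\ep\alpha\xi)^{1/2}$ are complex with positive real part. Combining this with Sec.~\ref{fixed}, and noting that $\sigma_i\propto\rho_i+p_i$, we reach the following conclusion.

\medskip\noindent
{\bf Result 3.} {\it Let any number of regular fields be coupled to dust with $Q_i\ge0$, not all zero.
\begin{itemize}
\item[(a)] There is at most one non-phantom scaling solution. When it exists, every scalar-field dominant solution of Sec.~\ref{fixed} is unstable.
\item[(b)] The scaling solution is linearly stable if the mean of the $c_i^2$, weighted by $\rho_i+p_i$, is at most one. In particular it is stable if no field is superluminal.
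\item[(c)] For every $\bar c>1$ there is a regular three-field model whose scaling solution has $c_1,c_2<1$ and $c_3=\bar c$, and is unstable to growing oscillations.
\end{itemize}}

\section{Conclusions}

In the variables $(r_i,s_i)$, a scaling Lagrangian enters the cosmological equations only through one function $\ep_i(s_i)$, and a fluid behaves as a field for which this function is constant. Without couplings this leads to the identity (\ref{main}), which rules out limit cycles and chaotic attractors for any number of regular fields. When the softest fluid is dust, the final state is unique and is read off from the function $\Gamma(w)$. Assisted acceleration is then a property of every solution, even if the fields have different Lagrangians.

For one field coupled to dark matter, the same function selects the global attractor. For several coupled fields the sound speeds also matter. A ghost-free scaling solution with $\Omega_m>0$ is always stable for one field \cite{Tsu}, but this is false for three. It is true for any number of fields once superluminal propagation is excluded, and no larger bound on the sound speeds would suffice.

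All our statements concern homogeneous and isotropic solutions of Lagrangians that are sums of regular single-field terms. Phantom fields with $F_{,vv}<0$ and the non-separable models of Ref.~\cite{CDT} are not covered, and Result 1 does not include the coupled ghost condensate. Result 3 is local. We have not determined whether the scaling solution of several coupled subluminal fields attracts all initial data, nor where the unstable solutions of Result 3(c) end up.

\end{document}
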